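\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\len}{\operatorname{len}}
\newcommand{\crs}{\operatorname{cr}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\tn}[1]{\lVert #1\rVert_{\mathrm{tr}}}
\title{A polynomial-time approximation scheme for\\the weighted Euclidean Minimum Latency Problem\\with any number of vehicles in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
In the weighted Minimum Latency Problem with $k$ vehicles, or
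$k$-Traveling Repairmen Problem, the vehicles leave their depots at
time zero and each customer waits for the first one to arrive.
The goal is to minimize the total weighted waiting time. We allow $k$
to be part of the input and the depots to be arbitrary. We give a
deterministic polynomial-time approximation scheme (PTAS) in $\R^3$
and an efficient one (EPTAS) in the plane. Both are cases of one
algorithm, which finds a $(1+\eps)$-approximation in $\R^d$ using
$f_d(\eps)\exp\bigl(f_d(\eps)(\log n)^{(d-1)/2}\bigr)\mathcal B^{O_d(1)}$
bit operations for $n$ customers and input length $\mathcal B$.
\end{abstract}

\section{Introduction}\label{sec:intro}

In the weighted Minimum Latency Problem with $k$ vehicles ($k$-MLP),
each vehicle follows a route from its own depot. We minimize
$\sum_v w_vC_v$, where $w_v$ is the weight of customer $v$ and $C_v$
is the earliest time at which some vehicle reaches $v$.

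For one vehicle, Arora and Karakostas~\cite{AK2003} gave a
quasi-polynomial scheme in fixed dimension. Sitters~\cite{Sitters2021}
gave a PTAS in the plane, by a method that also handles a constant
number of vehicles. Skachkov and Dorn~\cite{SD2026} recently obtained
an EPTAS for one vehicle in every fixed dimension. These schemes use
Arora's dissection~\cite{Arora1998} and rely on the fact that a route
can be made to cross each cell boundary only a few times. This fails
for a large fleet, where many vehicles may have to cross the same
boundary. When $k$ is part of the input, constant factors are known
in general metrics~\cite{FHR2007,PS2015}. Post and
Swamy~\cite{PS2015} obtain $7.183$ for one depot and $8.497$ for
several. We are not aware of a published Euclidean approximation
scheme for unbounded $k$. We prove the following.

\begin{theorem}\label{thm:main}
Fix $d\ge2$. For every $\eps>0$, a deterministic algorithm finds a
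solution of weighted Euclidean $k$-MLP in $\R^d$ of cost at most
$(1+\eps)\OPT$ using
\begin{equation}\label{eq:time}
 f_d(\eps)\,\exp\Bigl(f_d(\eps)(\log n)^{(d-1)/2}\Bigr)\,\mathcal B^{O_d(1)}
\end{equation}
bit operations. Here $n\ge2$ is the number of customers, $\mathcal B$
is the input length, and $f_d$ does not depend on $k$. In particular,
the problem has a PTAS for $d=3$ and an EPTAS for $d=2$.
\end{theorem}

The planar statement uses $f\sqrt{\log n}\le f^2/4+\log n$. Unless
$\mathrm P=\mathrm{NP}$, it cannot be improved to a fully polynomial
scheme, even for $k=1$~\cite{SD2026}. For $d\ge4$ our running time is
only quasi-polynomial, and we leave the existence of a PTAS open.

\subsection{Proof overview: three transformations}

\paragraph{1. Divide time into phases.}
It suffices to minimize $\sum_vw_v\min\{C_v,T\}$ for a given horizon
$T$, with additive error a small multiple of $T\sum_vw_v$. This step
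adapts the phase decompositions of~\cite{Sitters2021,SD2026}.

\paragraph{2. Group the routes into a constant number of classes.}
We cut the routes into short time slots and group vehicles with the
same approximate itinerary. A class has a source, a sink, a number of
walks, and a bound on their total length. Individual lengths can be
balanced afterwards, so each class is essentially a connected flow.

\paragraph{3. Restrict boundary flows to short lists.}
A dynamic program must record how each flow crosses the boundary of
each cell. The dissection has $D=\Theta(\log n)$ levels, so moving
crossings to portals requires about $D$ portals in each direction.
This gives $\exp(\Theta(D^{d-1}))$ states even with a constant number
of bits per portal, which is superpolynomial for $d=3$.

We reduce the resolution from $D$ to $\sqrt D$ by predicting the finer
details of the flow from the customer weights. After giving up a small
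fraction of the weight, we can treat the flow as a vector field of
bounded density with respect to the weights. Its averages over cells
are close to a bounded martingale. Their changes between levels
therefore have bounded sum of squares, and their sum is $O(\sqrt D)$.
Only these changes cause prediction errors.

\medskip
Sections~\ref{sec:phases}--\ref{sec:geometry} give the three
transformations. Section~\ref{sec:dp} gives the dynamic program, and
Section~\ref{sec:complete} combines the results.

\section{Model and a completion operation}\label{sec:model}

The input lists $k$ depots, not necessarily distinct, and a set $V$ of
$n$ customers with weights $w_v\ge0$. All data are rational. Write
$w(S)=\sum_{v\in S}w_v$. Vehicles have unit speed. Customers at depots
cost nothing, and customers of weight zero can be visited last, so we
assume that neither kind occurs. Constants in $O(\cdot)$ depend only
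on $d$.

Let $0<\eps\le1$. Using a finite rational net of directions, choose a
polyhedral norm $|\cdot|$ with
\begin{equation}\label{eq:norm}
 \|x\|_2\le|x|\le(1+\eps/3)\|x\|_2 .
\end{equation}
Until Section~\ref{sec:complete}, lengths and optima refer to this
norm. Distances between rational points are then rational.

A \emph{partial solution} may leave customers unvisited, in which case
$C_v=\infty$. Its \emph{truncated cost} on $S\subseteq V$ with horizon
$T$ is $\sum_{v\in S}w_v\min\{C_v,T\}$. Most of the paper proves the
next result.

\begin{theorem}\label{thm:trunc}
Given $S\subseteq V$, $T>0$, and $0<\eta\le1$, one can find a partial
solution whose truncated cost on $S$ exceeds the minimum by at most
$\eta Tw(S)$. The running time has the form~\eqref{eq:time}, with
$f_d$ depending also on $\eta$.
\end{theorem}

The following operation turns truncated cost into true cost. It is a
version of \cite[Lemma~2.3]{Sitters2021} for several depots.

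\begin{lemma}\label{lem:complete}
Suppose we know closed routes from the depots, each of length at most
$\Delta$, that together visit $S$. Let $T=2^p\Delta$ for an integer
$p\ge1$. A partial solution of truncated cost $Z$ on $S$ can be
changed into closed routes of length at most $2T$ each that visit $S$
at cost at most $(1+4/p)Z$.
\end{lemma}
\begin{proof}
Choose $\tau\in\{\Delta,2\Delta,\ldots,2^{p-1}\Delta\}$. Each vehicle
follows its route to the last customer reached by time $\tau$, returns
to its depot, and follows its known closed route. This takes time at
most $2\tau+\Delta\le3\tau\le2T$. A customer with $C_v\le\tau$ is not
delayed. Every other customer is served by time
$3\tau\le\min\{C_v,T\}+2\tau$. The candidates $\tau<C_v$ sum to at
most $2\min\{C_v,T\}$. Hence the average cost over the $p$ candidates
is at most $Z+4Z/p$. Take the best candidate.
\end{proof}

\section{Transformation 1: phases}\label{sec:phases}

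In this section we assume Theorem~\ref{thm:trunc}. Let $C_v^*$ be the
completion times of an optimal solution. Let $t_0$ be the least
distance from a customer to a depot, and put $t_i=2^it_0$ for
$i\in\Z$.

\begin{lemma}\label{lem:baseline}
With polynomially many calls to Theorem~\ref{thm:trunc}, one can
partition $V$ into sets $V_0,V_1,\ldots$ such that
$\sum_it_iw(V_i)\le66\,\OPT$, and find for each $i$ closed routes of
length at most $2t_i$ that visit $V_i$.
\end{lemma}
\begin{proof}
Put $S_0=V$. In round $i$, apply the theorem to $S_i$ with $T=t_i$ and
$\eta=1/8$. Let $V_i$ be the customers of $S_i$ reached before time
$t_i$, and put $S_{i+1}=S_i\setminus V_i$. Stopping by time $t_i$ and
returning gives the closed routes.

Let $a_i$ be the weight of the customers with $C_v^*>t_i/8$. The
optimal solution has truncated cost at most $t_ia_i+t_iw(S_i)/8$ on
$S_i$. Ours has truncated cost at least $t_iw(S_{i+1})$. Thus
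\[
 w(S_{i+1})\le a_i+w(S_i)/4 .
\]
Every $C_v^*$ is at most $n$ times the diameter of the input, so
$a_i=0$ after polynomially many rounds. After polynomially many more,
$S_i$ is empty. Put $\Sigma=\sum_it_iw(S_i)$. Since
$t_0w(V)\le\OPT$ and $\sum_it_ia_i\le16\,\OPT$,
\[
 \Sigma=t_0w(V)+2\sum_it_iw(S_{i+1})\le33\,\OPT+\Sigma/2 .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:phases}
A solution of cost at most $(1+\eps/2)\OPT$ can be found with
$f(\eps)\mathcal B^{O(1)}$ calls to Theorem~\ref{thm:trunc}, each with
accuracy depending only on $\eps$.
\end{lemma}
\begin{proof}
Set $p=\lceil16/\eps\rceil$ and $M=\lceil132\cdot2^{p+6}/\eps\rceil$,
and put $V_i=\varnothing$ for $i<0$. Fix an offset
$s\in\{0,\ldots,M-1\}$. For $i\equiv s\pmod M$, \emph{phase} $i$ has
customer set $P_i=V_i\cup\cdots\cup V_{i+M-1}$. Concatenating the
routes of Lemma~\ref{lem:baseline} covers $P_i$ by closed routes of
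length at most $\Delta=2t_{i+M}$.

Apply Theorem~\ref{thm:trunc} to each nonempty $P_i$ with
$T=2^p\Delta$ and $\eta=2^{-p-M-1}$, so that $\eta T=t_i$.
Lemma~\ref{lem:complete} then gives closed routes of length at most
$2^{p+2}t_{i+M}$ that serve $P_i$ at cost at most
\[
 (1+4/p)\sum_{v\in P_i}w_v(C_v^*+t_i).
\]
Each vehicle performs the phases in increasing order. It starts phase
$i$ by time $2^{p+3}t_i$. With $\Gamma_s=\sum_{i\equiv s}t_iw(P_i)$,
the total cost is at most $(1+4/p)\OPT+2^{p+4}\Gamma_s$.

As $s$ varies, a customer of $V_j$ belongs to phases
$j,j-1,\ldots,j-M+1$. Hence the average of $\Gamma_s$ is at most
$(2/M)\sum_jt_jw(V_j)\le132\,\OPT/M$. The best offset gives the claim.
\end{proof}

\section{Transformation 2: a constant number of classes}\label{sec:classes}

An instance of \emph{class routing} has distinct customers in
$\{0,\ldots,N\}^d$, where $N\ge2$, with positive weights of total $W$.
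It also has $q$ classes. Class $c$ has endpoints
$a_c,b_c\in\{0,\ldots,N\}^d$, an integer $1\le k_c\le N$, a budget
$1\le\Lambda_c\le N^2$, and rewards $\rho_c(v)\in[0,w_v]$.

A \emph{plan} consists of $k_c$ walks from $a_c$ to $b_c$ for each
$c$. It is \emph{feasible} if the walks of each class $c$ have total
length at most $\Lambda_c$. A visited customer earns the largest
reward among the classes that visit it. The reward of the plan is the
sum of these amounts. We consider only instances with a feasible plan.

\begin{theorem}\label{thm:class}
For $0<\eta\le1$, one can find a plan in which each class $c$ has
length at most $(1+\eta)\Lambda_c$ and whose reward is at least that
of every feasible plan minus $\eta W$. The running time is
$f\exp\bigl(f(\log N)^{(d-1)/2}\bigr)(N+\mathcal B)^{O(1)}$, where $f$
depends only on $d$, $q$, $\eta$, and the norm.
\end{theorem}

Sections~\ref{sec:geometry} and~\ref{sec:dp} prove this theorem.

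\begin{proof}[Proof of Theorem~\ref{thm:trunc} from Theorem~\ref{thm:class}]
Scale so that $T=1$, and assume that $1/\eta$ is an integer. It is
enough to maximize the \emph{gain} $\sum_{v\in S}w_v\max\{1-C_v,0\}$
with additive error $O(\eta)w(S)$. Only the first unit of each route
matters.

\paragraph{Regions and grids.}
For $a\in\{0,\ldots,1/\eta-1\}$, the hyperplanes
$x_i\in a+\eta^{-1}\Z$ divide space into half-open regions. A given
depot is within distance one of these hyperplanes for at most $3d$
values of $a$. For some $a$, removing all such vehicles from an
optimal partial solution loses gain at most $3d\eta w(S)$. The other
vehicles stay in their regions. We try every $a$ and treat the regions
separately.

Fix a region, translated to $[0,1/\eta)^d$, with customer weight
$W>0$. Put $h=\eta^2$. The \emph{coarse grid} has spacing
$\eta h/(4d)$, and the \emph{fine grid} is $n$ times finer. Move each
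customer to the fine grid, by at most $\eta h/(4n)$, and merge
coincident customers by adding their weights. This changes the length
of a route without repeated customers by at most $\eta h/2$.

\paragraph{Itineraries.}
An \emph{itinerary} is a sequence $\tau=(z_0,\ldots,z_{1/h})$ of
coarse grid points in $[0,1/\eta]^d$ with
$|z_j-z_{j-1}|\le(1+\eta)h$. Their number depends only on $d$ and
$\eta$. A vehicle may use $\tau$ if its depot rounds to $z_0$.
Enumerate all vectors of multiplicities
\[
 k_\tau\in\{0\}\cup\{\lceil(1+\eta)^i\rceil:i\ge0\},\qquad k_\tau\le n,
\]
for which there are enough vehicles at each $z_0$. For $k_\tau>0$ and
$1\le j\le1/h$, create the class $c=(\tau,j)$ with
\[
 a_c=z_{j-1},\qquad b_c=z_j,\qquad k_c=k_\tau,\qquad
 \Lambda_c=(1+\eta)hk_\tau .
\]
Set $\rho_c(v)=(1-jh)w_v$ if $|v-a_c|\le2h$, and $\rho_c(v)=0$
otherwise. In units of the fine grid, this is a class routing instance
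with $N=4dn/\eta^4$.

Consider the remaining optimal routes in the region. Credit each
customer's gain to a vehicle that reaches it first, and keep only the
at most $n$ vehicles with positive credit. Round the positions of such
a vehicle at times $0,h,\ldots,1$ to coarse grid points
$z_0,z_1,\ldots$. The walk from $z_{j-1}$ to $z_j$ through its
customers of time slot $j$ has length at most $(1+\eta)h$, so these
points form an itinerary. Round the number of vehicles on each
itinerary down to an allowed value, keeping those of largest credit.
For this vector there is a feasible plan whose reward is at least the
original gain minus $(h+\eta)W$.

\paragraph{Balancing the vehicles.}
Conversely, take a plan returned by Theorem~\ref{thm:class}. Shortcut
the walks of class $c$ to customers with $\rho_c(v)>0$. All their
vertices are now within $2h$ of $a_c$.

From each walk, repeatedly remove the shortest initial sequence of
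customers whose connecting path has length at least $\eta$. Make each
such sequence a closed \emph{trip} from $a_c$. The remaining customers
form a \emph{main walk} from $a_c$ to $b_c$. Each removal adds length
at most $6h=6\eta^2$, so the total length grows by a factor at most
$1+6\eta$. Every trip and main walk has length at most
$\eta+8h\le9\eta$.

Send the $k_\tau$ vehicles of itinerary $\tau$ to $z_0$ and process
the slots in order. The \emph{load} of a vehicle is the length assigned
to it so far. In each slot, give each trip to a vehicle of least
current load. Then give every vehicle one main walk, matching longer
walks to smaller loads. Both operations keep all loads within $9\eta$
of each other. Every vehicle therefore finishes slot $j$ by time
\[
 h+(1+6\eta)(1+\eta)^2jh+9\eta=jh+O(\eta).
\]
This remains true at the original customer locations. The gain is thus
at least the reward of the plan minus $O(\eta)W$.

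We keep the best result for each region and then the best $a$. There
are at most $(2\log_2 n)^{A}$ multiplicity vectors, where $A$ depends
only on $d$ and $\eta$. Since
\begin{equation}\label{eq:absorb}
 x^A\le\exp(2A\sqrt x)\qquad(x\ge1),
\end{equation}
the running time has the required form.
\end{proof}

\section{Transformation 3: short lists of boundary flows}\label{sec:geometry}

Fix a class routing instance with $n$ customers. For the analysis, fix
a feasible plan of maximum reward, called the \emph{reference plan}.
By shortcutting, its walks consist of segments between integer points.

Let $K$ be the least power of two that is at least $c_dq/\eta$, for a
sufficiently large constant $c_d$. Multiply all coordinates and
budgets by $Kn$. Replace $N$ by a power of two larger than all
coordinates, budgets, and numbers $k_c$, and set
\begin{equation}\label{eq:parameters}
 D=\log_2(2N),\qquad J=\bigl\lceil\log_2(K^2\sqrt D)\bigr\rceil,\qquad m=4^J .
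\end{equation}
We take $N$ large enough that $m\le N$. It is polynomial in $K$ and
the original $N$, and $Kn\le\Lambda_c\le N$.

We use finitely supported signed measures of total mass zero. Write
$\delta_x$ for the unit mass at $x$, and put
$\partial A=\sum_{(x,y)\in A}(\delta_y-\delta_x)$ for a multiset $A$
of directed arcs. The \emph{transport norm} $\tn\beta$ is the least
cost of moving the negative part of $\beta$ to its positive part. By
linear programming duality,
\[
 \tn\beta=\max\{\beta(\varphi):\varphi\text{ is $1$-Lipschitz}\},
 \qquad\text{where }\beta(\varphi)=\textstyle\int\varphi\,d\beta .
\]
If $\beta$ has integer masses, then $\beta=\partial A$ for some $A$ of
length $\tn\beta$, by integrality of minimum-cost flow.

\subsection{A common dissection}

Choose distinct primes $p_1,\ldots,p_d\in(N,2^dN]$. The \emph{fine
hyperplanes} are $x_i=(a-1/p_i)/m$ for $a\in\Z$. They contain no
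integer points. No reference segment meets two of them at one point.
Indeed, if a segment with displacement $u$ did so in coordinates
$i\ne j$, then $u_j/p_i-u_i/p_j$ would be an integer. This forces
$p_i\mid u_j$, although $0<|u_j|<N$.

Choose a shift $\alpha$ uniformly from $\{0,\ldots,mN-1\}^d$. The
\emph{root} is the cube of side $2N$ whose lower corner has
coordinates $-(\alpha_i+1/p_i)/m$. Repeated bisection gives cubes of
levels $l=0,\ldots,D+2J$ and sides $s_l=2N/2^l$. Cubes of level at
most $D$ are \emph{cells}, and those of level $D$ are \emph{leaves}.
A leaf contains at most one customer. Write $s(Q)$ for the side of
$Q$. The \emph{level-$l$ grid} is the periodic grid formed by the
cubes of level $l$. It determines all finer grids.

For a cell $Q$ of level $l\ge1$ and $0\le j\le2J$, the \emph{boundary
cubes of depth $j$} are the cubes of level $l+j$ in $Q$ that touch the
boundary of $Q$. There are $O(2^{j(d-1)})$ of them. Let $U_j(Q)$ be
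their union, and let $Z_j(Q)$ be the set of their vertices on the
boundary of $Q$. The points of $Z_{2J}(Q)$ are the \emph{portals} of
$Q$. Their spacing is $s(Q)/m$.

For $l\ge1$, the shift has the following two properties.
\begin{enumerate}[label=(P\arabic*),itemsep=2pt]
 \item Given the level-$(l+j)$ grid, a fixed point lies in $U_j(Q)$
 for its level-$l$ cell $Q$ with probability $O(2^{-j})$.
 \item A fixed fine hyperplane belongs to the level-$l$ grid with
 probability $1/(ms_l)$. This event depends only on the coordinate of
 $\alpha$ perpendicular to the hyperplane.
\end{enumerate}

We now fix a class and omit its index. A \emph{crossing} is an
occurrence of one of its reference walks meeting a fine hyperplane.
There are at most $dm\Lambda$ crossings. Let $\crs(Q)$ be the number
on the boundary of $Q$. By (P2),
\begin{equation}\label{eq:portal}
 \E\sum_{\text{cells }Q}\frac{s(Q)}m\crs(Q)=O(D\Lambda/m)=O(\Lambda/K).
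\end{equation}

A \emph{piece} in $Q$ is a maximal part of one of these walks inside
$Q$. The \emph{boundary flow} $\beta_Q$ is the sum of
$\delta_{\text{end}}-\delta_{\text{start}}$ over the pieces in $Q$.
The boundary flow of a parent is the sum of those of its children. At
the root it equals $k(\delta_b-\delta_a)$.

\subsection{Charging the walks to the customers}

Put $\nu_v=\Lambda w_v/W$, so that $\sum_v\nu_v=\Lambda$. View the
reference walks of the class as a continuum of \emph{particles},
measured by length. Their total mass is at most $\Lambda$. A particle
has a position $x$ and a direction $u$ with $|u|=1$.

Assign the particles to customers so that customer $v$ receives mass
at most $K\nu_v$. Particles may be split, and we regard the parts as
separate particles. Among such assignments choose one minimizing the
integral of the assignment distance; it exists by compactness. The
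\emph{radius} of a particle at $x$ assigned to $v$ is
$r=\max\{|x-v|,1/m\}$. This construction is modeled on the stable
allocation of Hoffman, Holroyd, and Peres~\cite{HHP2006}. It does not
depend on the shift.

Do this for every class. A customer is \emph{kept} if it has spare
capacity in all $q$ assignments. A cell is \emph{active} if it is the
root or contains a kept customer.

\begin{lemma}\label{lem:allocation}
The customers that are not kept have weight at most $qW/K$. Apart from
a null set, every particle in an active nonroot cell $Q$ has radius
$O(s(Q))$.
\end{lemma}
\begin{proof}
The customers filled by one class satisfy $\sum_vK\nu_v\le\Lambda$, so
their weight is at most $W/K$. A set of particles of positive mass
cannot be closer to a kept customer than to their assigned customers,
since reassigning a small part would lower the cost. The second claim
follows, as $s(Q)\ge1$.
\end{proof}

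Let $\nu_vy_i(v)$ be the integral of the direction $u$ over the
particles assigned to $v$ with radius at most $s_i$. Let $G_i(v)$ be
the $\nu$-weighted average of $y_i$ over the customers in the
level-$i$ cube containing $v$. Both $y_i(v)$ and $G_i(v)$ have
Euclidean norm at most $K$. For $1\le i\le D+2J$, let $\mu_i(v)$ be
the mass assigned to $v$ with radius in $(s_i,s_{i-1}]$, and put
\[
 \Delta_i=G_i-G_{i-1},\qquad g_i(v)=\mu_i(v)+\nu_v\|\Delta_i(v)\|_2 .
\]
The level-$(i-1)$ grid determines $\Delta_i$ and $g_i$.

\begin{lemma}\label{lem:energy}
For every shift,
\[
 \sum_{i,v}\nu_v\|\Delta_i(v)\|_2^2\le3K^2\Lambda,
 \qquad
 \sum_{i,v}g_i(v)=O(K\sqrt D\,\Lambda).
\]
\end{lemma}
\begin{proof}
Use the inner product $\langle y,y'\rangle_\nu=\sum_v\nu_v\,y(v)\cdot y'(v)$.
The function $G_{i-1}$ is constant on cubes of levels $i-1$ and $i$.
Hence
$\langle G_{i-1},\Delta_i\rangle_\nu=\langle G_{i-1},y_i-y_{i-1}\rangle_\nu$.
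Since $\nu_v\|y_i(v)-y_{i-1}(v)\|_2\le\mu_i(v)$, we get
\[
 \|\Delta_i\|_\nu^2\le\|G_i\|_\nu^2-\|G_{i-1}\|_\nu^2+2K\sum_v\mu_i(v).
\]
Sum over $i$, using $\|G_i\|_\nu^2\le K^2\Lambda$ and
$\sum_{i,v}\mu_i(v)\le\Lambda$. The second bound follows by the
Cauchy--Schwarz inequality, because $i$ takes at most $2D$ values.
\end{proof}

\subsection{Constructing the lists}

Fix a cell $Q$ of level $l\ge1$. For $0\le j\le2J$ and $z\in Z_j(Q)$,
define
\[
 \psi_{j,z}(x)=s_{l+j}\prod_{a=1}^d\max\{0,\,1-|x_a-z_a|/s_{l+j}\}.
\]
Within $Q$, this function vanishes outside $U_j(Q)$. Its gradient is
$O(1)$, and is $O(1/s_{l+j})$-Lipschitz inside each cube of level
$l+j$. For fixed $j$, at most $2^d$ of these functions are nonzero on
such a cube. The \emph{coefficient vector} of a measure $\beta$ is
$\cC\beta=(\beta(\psi_{j,z}))_{j,z}$. We need the following standard
multiscale bound; see~\cite{SJ2008} for a wavelet version.

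\begin{lemma}\label{lem:coefficients}
If $\beta$ has total mass zero and is supported on the portals of $Q$,
then $\tn\beta=O(\|\cC\beta\|_1)$.
\end{lemma}
\begin{proof}
Let $\varphi$ be $1$-Lipschitz. We may assume that it vanishes at a
corner of $Q$. Let $\varphi_j$ be its piecewise multilinear
interpolant on the level-$(l+j)$ grid in $Q$, and put
$\varphi_{-1}=0$. The difference $\varphi_j-\varphi_{j-1}$ is
piecewise multilinear on this grid and has values $O(s_{l+j})$. On the
boundary of $Q$ it is therefore a combination of the $\psi_{j,z}$ with
coefficients $O(1)$. These differences sum to $\varphi$ at every
portal.
\end{proof}

The next lemma is the main step of the paper.

\begin{lemma}\label{lem:lists}
For each nonroot cell $Q$ and each class, one can compute from the
input and the shift a list $\cL(Q)$ of $\exp(O(2^{J(d-1)}))$ measures
of total mass zero such that
\[
 \E\sum_{\text{active nonroot }Q}\ \min_{\beta\in\cL(Q)}\tn{\beta-\beta_Q}
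 =O(\Lambda/K).
\]
\end{lemma}
\begin{proof}
Sums over $Q$ in this proof range over active nonroot cells, and $l$
denotes the level of $Q$.

\paragraph{Decomposing the coefficients.}
Integrating along the pieces shows that $\beta_Q(\psi_{j,z})$ is the
integral of $u\cdot\nabla\psi_{j,z}(x)$ over the particles in $Q$.
Define the residual $e_{j,z}$ by
\begin{equation}\label{eq:predict}
 \beta_Q(\psi_{j,z})
 =\sum_{v\in Q}\nu_v\,G_{l+j}(v)\cdot\nabla\psi_{j,z}(v)+e_{j,z}.
\end{equation}
Substitute $G_{l+j}=G_l+\Delta_{l+1}+\cdots+\Delta_{l+j}$. For a
boundary cube $X$ of depth $i$ and a coordinate $a$, define a vector
$\xi_{X,a}$ by
\[
 (\xi_{X,a})_{j,z}=
 \begin{cases}
  \sum_{v\in X}\nu_v\,\dfrac{\partial\psi_{j,z}}{\partial x_a}(v),&j\ge i,\\[4pt]
  0,&j<i .
 \end{cases}
\]
Equation~\eqref{eq:predict} writes $\cC\beta_Q$ as a combination of
these vectors and the standard basis vectors. The multiplier of
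$\xi_{X,a}$ is coordinate $a$ of the constant value of $\Delta_{l+i}$
on $X$, or of $G_l$ if $i=0$. The multiplier of basis vector $(j,z)$
is $e_{j,z}$.

The \emph{dictionary of depth $i$} consists of the basis vectors
$(i,z)$ and the nonzero vectors $\xi_{X,a}$ of depth $i$, scaled to
have $\ell_1$-norm one. It has $M_i=O(2^{i(d-1)})$ elements and does
not depend on the reference plan. Let $A_i(Q)$ be the sum of the
absolute multipliers of these elements, after the scaling. We will
show that
\begin{equation}\label{eq:amplitudes}
 \E\sum_QA_0(Q)=O(KD\Lambda),\qquad
 \E\sum_QA_i(Q)=O(2^{-i}K\sqrt D\,\Lambda)\quad(1\le i\le2J).
\end{equation}

\paragraph{The predicted part.}
We have
$\|\xi_{X,a}\|_1=O\bigl(\sum_{j\ge i}\sum_{v\in X\cap U_j(Q)}\nu_v\bigr)$.
By (P1),
\begin{equation}\label{eq:layer}
 \E\sum_Q\sum_{v\in U_j(Q)}\nu_v=O(2^{-j}D\Lambda).
\end{equation}
Here and below, we may extend a nonnegative sum to all nonroot cells
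before applying (P1). Since $\|G_l\|_2\le K$, the vectors $\xi_{X,a}$
of depth zero contribute $O(KD\Lambda)$.

For $i\ge1$, condition on the level-$(l+i-1)$ grid, which determines
$\Delta_{l+i}$. Then (P1) and Lemma~\ref{lem:energy} give
\[
 \E\sum_Q\sum_{v\in U_{i-1}(Q)}\nu_v\|\Delta_{l+i}(v)\|_2^2
 =O(2^{-i}K^2\Lambda).
\]
For $j\ge i$ we have $U_j(Q)\subseteq U_{i-1}(Q)$. Combining this
bound with~\eqref{eq:layer} by the Cauchy--Schwarz inequality,
\[
 \E\sum_Q\sum_{v\in U_j(Q)}\nu_v\|\Delta_{l+i}(v)\|_2
 =O(2^{-i/2-j/2}K\sqrt D\,\Lambda).
\]
The sum over $j\ge i$ is within the bound~\eqref{eq:amplitudes}.

\paragraph{The residuals.}
Fix $j$ and write $e_{j,z}=e'_{j,z}+e''_{j,z}$, where
\[
 e''_{j,z}=\sum_{v\in Q}\nu_v\,(y_{l+j}-G_{l+j})(v)\cdot\nabla\psi_{j,z}(v).
\]
For $i\ge D$ we have $y_i=G_i$. Hence $y_{l+j}-G_{l+j}$ is the sum,
over $l+j<i\le D$, of
\[
 (y_{i-1}-G_{i-1})-(y_i-G_i).
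\]
This function has $\nu$-weighted sum zero on every cube of level
$i-1$, and its norm at $v$ is at most $g_i(v)/\nu_v$. On such a cube,
$\nabla\psi_{j,z}$ varies by $O(2^{l+j-i})$. Therefore
\[
 \sum_z|e''_{j,z}|
 =O\Bigl(\sum_{i>l+j}2^{l+j-i}\sum_{v\in U_j(Q)}g_i(v)\Bigr).
\]
The level-$(l+j)$ grid determines these values $g_i$. Apply (P1), sum
the geometric series in $l$, and use Lemma~\ref{lem:energy}. This gives
$\E\sum_Q\sum_z|e''_{j,z}|=O(2^{-j}K\sqrt D\,\Lambda)$.

The term $e'_{j,z}$ is an integral over particles. A particle at $x$
with direction $u$, customer $v$, and radius $r$ contributes
\[
 u\cdot\Bigl(\mathbf 1[x\in Q]\,\nabla\psi_{j,z}(x)
 -\mathbf 1[v\in Q,\ r\le s_{l+j}]\,\nabla\psi_{j,z}(v)\Bigr).
\]
We bound the expected sum of the absolute values over all $Q$ and $z$,
one level at a time.

Suppose $r>s_{l+j}$. The contribution is $O(1)$, and it vanishes unless
$x\in U_j(Q)$ for an active cell $Q$. Lemma~\ref{lem:allocation} then
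gives $2^{-j}s_l<r=O(s_l)$. Only $j+O(1)$ levels satisfy these
inequalities, and these levels do not depend on the shift. By (P1),
each contributes $O(2^{-j})$ in expectation.

Suppose $r\le s_{l+j}$. The contribution is $O(r/s_{l+j})$ if $x$ and
$v$ lie in the same cube of level $l+j$, and $O(1)$ otherwise. At most
$O(mr)$ fine hyperplanes separate them, so the second case has
probability $O(r/s_{l+j})$ by (P2). In both cases the contribution
vanishes unless $x$ or $v$ lies in $U_j(Q)$. Conditioning on the
level-$(l+j)$ grid and using (P1) bounds the expectation by
$O(2^{-j}r/s_{l+j})$. The sum over these levels is $O(2^{-j})$.

Thus $\E\sum_Q\sum_z|e'_{j,z}|=O((j+1)2^{-j}\Lambda)$. Since
$j\le2J=O(K\sqrt D)$, this completes the proof
of~\eqref{eq:amplitudes}.

\paragraph{Rounding the multipliers.}
For each $0\le i\le J$, enumerate a power of two
$\sigma_i\in[N^{-3d},N^5]$ and an integer vector in $\Z^{M_i}$ of
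$\ell_1$-norm at most $4^{J-i}M_i$. Use $\sigma_i$ times this vector as
the multipliers of the dictionary of depth $i$. Use zero multipliers
at depths above $J$. Let $\zeta$ be the resulting combination.

There are at most $2^M\binom{RM+M}{M}\le(2e(R+1))^M$ vectors in $\Z^M$
of $\ell_1$-norm at most $RM$. The logarithm of the number of choices
is therefore
\[
 O\Bigl(J\log D+\sum_{i=0}^J(J-i+1)2^{i(d-1)}\Bigr)=O(2^{J(d-1)}).
\]

One choice approximates $\cC\beta_Q$. Take the least allowed
$\sigma_i\ge4^{i-J}A_i(Q)/M_i$, which exists because
$A_i(Q)=O(KJ\Lambda)=O(N^3)$. Round the true multipliers toward zero
to multiples of $\sigma_i$. Then
\[
 \|\cC\beta_Q-\zeta\|_1
 \le\sum_{i\le J}\bigl(2\cdot4^{i-J}A_i(Q)+M_iN^{-3d}\bigr)+\sum_{i>J}A_i(Q).
\]
There are $O(N^d)$ cells. By~\eqref{eq:amplitudes}
and~\eqref{eq:parameters}, the expected sum of these errors is
\begin{equation}\label{eq:rounding}
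 O\bigl(4^{-J}KD\Lambda+2^{-J}K\sqrt D\,\Lambda+1\bigr)=O(\Lambda/K).
\end{equation}

\paragraph{Returning to measures.}
Call a measure \emph{admissible} if it has total mass zero and is the
sum of a measure on the portals of $Q$ and the restriction of
$k(\delta_b-\delta_a)$ to $Q$. For each enumerated $\zeta$, use linear
programming to find an admissible $\beta$ minimizing
$\|\cC\beta-\zeta\|_1$. These measures form $\cL(Q)$.

Distribute each boundary atom of $\beta_Q$ among the neighboring
portals with the weights of multilinear interpolation. The result
$\beta'$ is admissible, and
$\tn{\beta'-\beta_Q}=O(s(Q)\crs(Q)/m)$. Each $\psi_{j,z}$ is
piecewise multilinear on the portal grid, so $\cC\beta'=\cC\beta_Q$.
For the $\zeta$ chosen above, its minimizer $\beta$ satisfies
$\|\cC(\beta-\beta')\|_1\le2\|\cC\beta_Q-\zeta\|_1$. The lemma now
follows from Lemma~\ref{lem:coefficients}, \eqref{eq:rounding},
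and~\eqref{eq:portal}.
\end{proof}

\subsection{A bounded number of connections}

Boundary flows do not tell us whether a customer is connected to the
source of its class. For this we track a constant number of crossings
per cell. The construction is a form of Arora's
patching~\cite{Arora1998}, with costs charged to nearby crossings as
in~\cite{KNW2021}.

Order the crossings of the class arbitrarily, independently of the
shift. Let $p$ be a crossing on a fine hyperplane $H$. At each level,
the grids in the other $d-1$ coordinates divide $H$ into
$(d-1)$-dimensional cubes. Let $s(p)$ be the least side of such a cube
containing both $p$ and an earlier crossing on $H$, or $\infty$ if
there is none. If $s(p)$ is finite, let $p^*$ be the earliest crossing
in that cube. Then $s(p^*)>s(p)$ and $|p-p^*|=O(s(p))$.

Call $p$ \emph{merged} if $Ks(p)\le N$ and $H$ belongs to the grid of
side $Ks(p)$. A crossing on the boundary of a cell $Q$ is \emph{open
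in $Q$} unless it is merged and $s(p)\le s(Q)$.

\begin{lemma}\label{lem:open}
At most $2dK^{d-1}$ crossings are open in any cell. Moreover,
$\E\sum_{p\text{ merged}}s(p)=O(\Lambda/K)$.
\end{lemma}
\begin{proof}
The root has no boundary crossings. On the boundary of another cell
$Q$, every crossing with $s(p)\le s(Q)/K$ is merged. Thus each of the
$2dK^{d-1}$ subfaces of side $s(Q)/K$ has at most one open crossing.

The value $s(p)$ does not depend on the coordinate of the shift
perpendicular to $H$. Given the other coordinates, $p$ is merged with
probability at most $1/(mKs(p))$ by (P2). Each of the at most
$dm\Lambda$ crossings therefore contributes at most $1/(mK)$.
\end{proof}

For a crossing $p$ on the boundary of $Q$, follow the chain
$p,p^*,p^{**},\ldots$ to the first crossing that is open in $Q$. This
is the \emph{representative} of $p$ in $Q$. The chain stays on one
face of $Q$, and the two cells of equal size sharing that face give
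the same representative. The endpoints $a$ and $b$ represent
themselves.

\section{Computing the restricted routes}\label{sec:dp}

We run the following dynamic program for every shift. It knows neither
the reference plan nor the active cells.

\subsection{States and transitions}

For class $c$, the \emph{anchors} of a cell $Q$ are its portals
together with those of $a_c,b_c$ that lie in $Q$. Put
$\kappa=2dK^{d-1}+2$. A state of $Q$ records, for each class,
\begin{enumerate}[itemsep=2pt]
 \item a measure $\beta\in\cL(Q)$,
 \item a set of at most $\kappa$ anchors, called \emph{terminals},
       and a partition of this set,
 \item a budget $\lambda\le2N$ of the form $N^{-d}(1+1/(KD))^i$ with
       $i\ge0$ an integer.
\end{enumerate}
At the root, we instead require $\beta=k_c(\delta_{b_c}-\delta_{a_c})$
and the terminal set $\{a_c,b_c\}$ with a single part. The root budget
must also satisfy $\lambda\le(1+\eta)\Lambda_c$.

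A transition at $Q$ chooses a subset of the children and a state for
each chosen child. At a leaf, it may assign the customer $v$ in the
leaf to one class $c$ and earn $\rho_c(v)$. For each class it also
buys a multiset $A$ of at most $C\kappa$ arcs, where $C$ is a
sufficiently large constant depending on $d$. Their ends must be
anchors of $Q$, anchors of its children, or the customer of $Q$ if $Q$
is a leaf.

For each class, form an undirected graph from $A$ and a clique on each
part recorded by a chosen child. The transition is allowed if, for
each class,
\begin{enumerate}[label=(\roman*),itemsep=2pt]
 \item each part recorded by $Q$ lies in one component of this graph,
 \item every terminal of a chosen child, and a customer assigned to
 the class by this transition, is connected in this graph to a
 terminal of $Q$,
 \item with sums over the chosen children $Q'$,
 \begin{equation}\label{eq:transition}
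  \lambda\ge\sum_{Q'}\lambda(Q')+\len(A)
  +\Bigl\lVert\beta-\sum_{Q'}\beta(Q')-\partial A\Bigr\rVert_{\mathrm{tr}} .
 \end{equation}
\end{enumerate}
Here $\lambda(Q')$ and $\beta(Q')$ are the entries of the child state.
We call the last two terms of~\eqref{eq:transition} the \emph{local
cost}. The table stores the largest total reward that attains each
state.

\begin{lemma}\label{lem:sound}
Every attainable root state yields a plan of at least the stored
reward in which each class $c$ has length at most
$(1+\eta)\Lambda_c$.
\end{lemma}
\begin{proof}
Fix a class, and let $A_Q$ be the arcs bought at $Q$ and below it. By
induction and the triangle inequality,
$\len(A_Q)+\tn{\beta-\partial A_Q}\le\lambda$. By (i) and (ii), the
arcs $A_Q$ connect the terminals within each part and connect every
assigned customer to a terminal.

At the root, $\beta-\partial A_Q$ has integer masses. Add the arcs of
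an integral optimal transport for it. The resulting multiset has
length at most $\lambda$ and boundary $k(\delta_b-\delta_a)$. Its
component containing $a$ also contains $b$ and all assigned customers.
Add $k$ arcs from $b$ to $a$ to this component, take an Euler tour,
and remove the added arcs. This leaves $k$ walks from $a$ to $b$ that
visit the assigned customers.
\end{proof}

\subsection{Representing the reference plan}

\begin{lemma}\label{lem:witness}
For some shift, a root state has stored reward at least that of the
reference plan minus $\eta W$.
\end{lemma}
\begin{proof}
We give states to the active cells, and each of them chooses its
active children. Assign each kept customer visited by the reference
plan to its best visiting class. By Lemma~\ref{lem:allocation}, this
loses reward at most $qW/K\le\eta W$.

Fix a class. In an active nonroot cell $Q$, use the list element
$\widetilde\beta_Q$ closest to $\beta_Q$. For a crossing $p$ on the
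boundary of $Q$, let $[p]_Q$ be a nearest portal on the same face.
Break ties identically in the two cells sharing that face. Put
$[a]_Q=a$ and $[b]_Q=b$. The terminals are the points $[p]_Q$ for
open crossings $p$, together with those of $a,b$ that lie in $Q$. Their
partition is given by the components of the transition graph.

We maintain the following property: for every piece in $Q$, the
terminals representing its two ends are connected. A \emph{link} is a
pair of opposite arcs. Links do not affect $\partial A$.

\paragraph{Base cells.}
A \emph{base cell} is an active leaf or an inactive child of an active
cell. The base cells partition the root. The arcs for an inactive base
cell are bought by its parent.

For a base cell $Q$, consider the graph on the representatives in
which each piece joins the representatives of its ends. Choose a
spanning forest. It uses fewer than $\kappa$ pieces. For each chosen
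piece from $p$ to $p'$, buy the arc $([p]_Q,[p']_Q)$.

The chains from the ends of the chosen pieces to their representatives
form a forest. Keep these ends, their representatives, and the
branching vertices, and shortcut the other vertices. This leaves
$O(\kappa)$ edges. Round their ends to anchors and buy them as links.
The required property now holds in $Q$. If $Q$ is a leaf whose customer
is assigned to the class, link the customer to a terminal, at cost
$O(1)$. A terminal exists because a piece visits the customer.

Before rounding, each single arc is no longer than its piece. The
unchosen pieces give a transport for the rest of $\beta_Q$. Let
$\ell(Q)$ be the total length of the pieces in $Q$. Apart from the
customer link, the arcs $A$ for $Q$ thus satisfy
\begin{equation}\label{eq:base}
 \len(A)+\tn{\beta_Q-\partial A}
 \le\ell(Q)+O\Bigl(\frac{s(Q)}m\crs(Q)+\sum_ps(p)\Bigr),
\end{equation}
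where $p$ ranges over the boundary crossings that are not open in $Q$.

\paragraph{Parent cells.}
Let $Q$ be active and not a leaf. Consider each crossing $p$ on its
boundary that is open in the corresponding child $Q'$. If $p$ is also
open in $Q$, link $[p]_{Q'}$ to $[p]_Q$ at cost $O(s(Q)/m)$.
Otherwise $p$ is merged, $s(p)=s(Q)$, and $p^*$ is open in $Q$. In
that case link $[p]_{Q'}$ to $[p^*]_Q$ at cost $O(s(p))$. Including
the arcs for inactive children, $Q$ buys $O(\kappa)$ arcs.

A piece in $Q$ is a concatenation of pieces in its children. Where two
consecutive ones meet, both children use the same representative and
the same portal. The new links join the two outer ends to their
terminals in $Q$. This proves the required property for $Q$. It also
proves (ii), since every child terminal represents an end of a child
piece.

\paragraph{Total cost.}
Boundary flows add over children. Apply the triangle inequality to the
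local costs and use~\eqref{eq:base}. A merged crossing $p$ is charged
$O(s(p))$ at most once on each side of its hyperplane, either in a
base cell or in a parent of side $s(p)$. Hence the local costs sum to
at most $\Lambda+\mathcal E$, where
\[
 \mathcal E=2\sum_{\text{active nonroot }Q}\tn{\widetilde\beta_Q-\beta_Q}
 +O\Bigl(\sum_{\text{cells }Q}\frac{s(Q)}m\crs(Q)
 +\sum_{p\text{ merged}}s(p)+n\Bigr).
\]
Lemmas~\ref{lem:lists} and~\ref{lem:open}, equation~\eqref{eq:portal},
and $n\le\Lambda/K$ give $\E\,\mathcal E=O(\Lambda/K)$. Restoring the
class index, some shift has $\sum_c\mathcal E_c/\Lambda_c=O(q/K)$.

For this shift, choose the budgets from the leaves upward by rounding
the right side of~\eqref{eq:transition} up to an allowed value. Each
rounding costs a factor $1+1/(KD)$ or an additive $N^{-d}$. There are
$D+1$ levels and $O(N^d)$ cells. The root budget of class $c$ is
therefore at most
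\[
 (1+1/(KD))^{D+1}\bigl(\Lambda_c+\mathcal E_c+O(1)\bigr)
 =(1+O(q/K))\Lambda_c\le(1+\eta)\Lambda_c,
\]
by the choice of $K$.
\end{proof}

\subsection{Running time}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
Take the best root state over all shifts. Lemmas~\ref{lem:sound}
and~\ref{lem:witness} give the guarantees on length and reward.

By Lemma~\ref{lem:lists} and~\eqref{eq:parameters}, each list has size
\[
 \exp\bigl(O(K^{2d-2}D^{(d-1)/2})\bigr).
\]
For one class, the terminals, partitions, and arcs of a transition can
be chosen in $m^{O(\kappa)}$ ways, where $m=O(K^4D)$. There are
$O(KD^2)$ budget values. By~\eqref{eq:absorb}, these factors are at
most $\exp(f\sqrt D)$ with $f$ depending only on $d$ and $K$. A
transition involves $q$ classes and at most $2^d+1$ states, and it is
checked by solving $q$ transport problems. There are $O(N^d)$ cells
and $(mN)^d\le N^{2d}$ shifts. As $D=O(\log N)$, the stated bound
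follows.
\end{proof}

\section{The complete scheme}\label{sec:complete}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $1/\eps$ is a positive integer.
Theorem~\ref{thm:class} implies Theorem~\ref{thm:trunc}, so
Lemma~\ref{lem:phases} gives a $(1+\eps/2)$-approximation in the norm
$|\cdot|$. By~\eqref{eq:norm}, the same customer sequences have
Euclidean cost at most
\[
 (1+\eps/2)(1+\eps/3)\OPT\le(1+\eps)\OPT,
\]
where $\OPT$ is now the Euclidean optimum. In every call to
Theorem~\ref{thm:class}, the accuracy and the number of classes are
bounded in terms of $d$ and $\eps$, and $N\le f_d(\eps)n$.

It remains to bound the lengths of the numbers. Horizons are obtained
from an input distance by polynomially many doublings. Portal
coordinates have denominators $mp_i$. A budget value has
$O(KD^2\log(KD))$ bits. The dictionary entries are rational
expressions of polynomial encoding length in the weights and portal
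coordinates. Each list element is computed directly from them by one
linear program, so its precision does not depend on other list
elements. Table entries are sums of rewards. All operations therefore
have polynomial bit complexity, up to factors depending on $d$ and
$\eps$. This gives~\eqref{eq:time}.
\end{proof}

\end{document}
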